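# Possible winners under scoring rules: a dichotomy for ballot classes, and the open case of weak orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Betzler and Dorn, together with Baumeister and Rothe, showed that Possible Winner is NP-complete for every pure scoring rule except plurality and veto. We strengthen this to a classification of pairs consisting of a scoring rule, not necessarily pure, and a class of ballots closed under adding comparisons. We then turn to weak orders, which lack this closure property. We solve the case left open by Kenig, the rules $(2,\dots,2,1,\dots,1,0,\dots,0)$ with fixed numbers of twos and zeros. The problem is in P, and it stays in P as long as half of the entries are ones. Finally, unless P = NP, no P/NP-complete dichotomy holds for all pure rules on weak orders, or for unweighted manipulation.

## 1. Introduction

A *scoring vector* is an integer vector $\alpha_1\ge\dots\ge\alpha_m$, considered up to positive affine transformations. A *level* is a maximal run of equal entries. It is *interior* if it is neither the first nor the last level. A *gap* is an index $j$ with $\alpha_j>\alpha_{j+1}$, and its *size* is $\alpha_j-\alpha_{j+1}$. We write $(2^f,1^g,0^\ell)$, with $f,g,\ell\ge1$, for the vector with $f$ twos, $g$ ones and $\ell$ zeros.

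A *scoring rule* provides a vector for each $m$, computable in time polynomial in $m$. It is *pure* if each vector arises from the previous one by inserting an entry.

A *ballot* is a strict partial order on the $m$ candidates, and a *completion* is a linear extension of it. A *weak order*, or partitioned preference, is a linearly ordered partition into classes of mutually incomparable candidates. It is *doubly truncated* if at most one class has more than one member.

Possible Winner (PW) [12] asks whether a list of unweighted ballots can be completed so that a given candidate $p$ has maximum total score. Our results on PW also hold when $p$ must be the unique winner. "Eventually" means "for all sufficiently large $m$". Finitely many values of $m$ never matter, since for fixed $m$ PW is in P by dynamic programming over score vectors.

### Previous results

* **Arbitrary ballots.** Building on Xia and Conitzer [15], Betzler and Dorn [3] proved that PW is in P for plurality and veto, and NP-complete for all other nontrivial pure rules except possibly $(2,1,\dots,1,0)$. Baumeister and Rothe [2] proved hardness for that rule.
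* **Partial chains.** Chakraborty and Kolaitis [5] proved the same dichotomy for linear orders on subsets of the candidates. They also gave hardness results for doubly truncated ballots.
* **Few incomparable pairs.** Dey and Misra [7] found thresholds for the number of incomparable pairs per ballot that makes PW hard. Their results concern "smooth" rules, a proper subclass of the pure rules.
* **Weak orders.** Kenig [11] gave polynomial algorithms for two-valued rules and for $(2,1,\dots,1,0)$. She stated NP-completeness for all other pure rules except $(2^f,1^{m-f-\ell},0^\ell)$ with constants $f+\ell>2$, which she left open.
* **Manipulation.** This is PW with every ballot linear or empty. Hemaspaandra and Schnoor [9] proved that it is in P for every rule with a bounded number of levels. They conjectured that it has no dichotomy over pure rules.

### New results

Fix $\alpha$. A candidate *crosses* gap $j$ in a ballot if she has position $j$ in some completion and position $j+1$ in another. She is *uncertain* in the ballot if she crosses some gap. A ballot is *simple* if

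* **(S1)** no candidate crosses two gaps, and
* **(S2)** no two comparable candidates cross the same gap.

A set of ballots is *elementary* if all its members are simple and all gaps crossed in them have the same size. Every non-elementary set has a non-elementary subset of at most two ballots.

**Theorem A.**

(a) PW is solvable in polynomial time when the ballots form an elementary set, even if $\alpha$ is part of the input.

(b) There are a constant $K$ and a polynomial-time algorithm that does the following. It receives a vector $\alpha$ of length $m$, a non-elementary set of one or two ballots with at most $k$ uncertain candidates each, and a 3-CNF formula of size $s\le m/(Kk)$. It outputs a PW instance for $\alpha$ that is positive exactly when the formula is satisfiable. The instance uses only linear orders and renamed copies of the given ballots.

**Corollary A1.** Take any scoring rule. Let $\Gamma$ be a polynomial-time recognizable class of ballots, closed under renaming candidates and adding comparisons, and let $\Gamma_m$ be its set of ballots on $m$ candidates.

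* If $\Gamma_m$ is eventually elementary, then PW on $\Gamma$ is in P.
* If $\Gamma_m$ is eventually non-elementary, then PW on $\Gamma$ is NP-complete. Under the Exponential Time Hypothesis (ETH), it then has no algorithm running in time $2^{o(m)}$ times a polynomial.

**Corollary A2.** Put $\tau(\alpha)=1$ if $\alpha$ has gaps of different sizes. Otherwise let $\tau(\alpha)$ be the minimum of the following numbers, with $\min\emptyset=\infty$:

* $g+1$, for each size $g$ of an interior level;
* $4$, if there is a gap $j$ with $2\le j\le m-2$.

The set of ballots with at most $t$ incomparable pairs is elementary if and only if $t<\tau(\alpha)$.

Only constant, plurality and veto vectors have $\tau=\infty$. So the dichotomy of [2, 3] is the special case of Corollary A1 in which the rule is pure and $\Gamma$ contains all ballots. Corollary A2 extends the thresholds of [7] to every scoring vector.

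The main algorithmic result concerns weak orders that need not be simple.

**Theorem B.** PW on weak orders is solvable in polynomial time for all vectors $(2^f,1^g,0^\ell)$ with $g\ge f+\ell-2$, even if $f,g,\ell$ are part of the input.

This solves Kenig's open case. It also covers rules such as $f=\lfloor m/4\rfloor$, $\ell=1$. Hence the assertion in [11] that every three-valued rule with an unbounded top or bottom level is NP-complete is false unless P = NP. We therefore prove all the hardness results for weak orders that we need, although they overlap with statements in [5, 11].

**Theorem C.** Fix $\varepsilon>0$. PW is NP-complete on doubly truncated ballots if, eventually, each vector of the rule has at least one of the following:

(i) gaps of different sizes;

(ii) an interior level of size at most $m^{1-\varepsilon}$;

(iii) at least six levels.

Call a vector *easy* if it has at most two levels or is covered by Theorem B.

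**Corollary C1.** Suppose that, eventually, all levels but one have size at most $m^{1-\varepsilon}$. Then PW on weak orders is in P if the vectors are eventually easy, and NP-complete if they are eventually not easy.

In particular, this classifies every rule with a fixed head, a fixed tail and one repeated value between them. Unless P = NP, the tractable rules of this form are exactly those with at most two values and the rules $(2^f,1^{m-f-\ell},0^\ell)$. A dichotomy for *all* pure rules is impossible:

**Theorem D.** Assume P ≠ NP.

(a) There is a pure rule with values in $\{0,1,2\}$ for which PW on weak orders is neither in P nor NP-complete.

(b) There is a pure rule for which manipulation is neither in P nor NP-complete.

Part (b) confirms the conjecture of [9]. We also show, in Proposition 8, that lowering the threshold $g\approx m/2$ of Theorem B to any smaller constant fraction of $m$ would put Exact Matching in general graphs in P.

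Membership in NP is clear throughout.

## 2. Proof of Theorem B

We relax the problem to a flow problem. We then show that a true solution exists whenever each ballot can separately be made exact within the relaxation, and we test this condition by matching.

### 2.1 Reformulation

We may put $p$ first in her class in every ballot: exchanging $p$ with the first member of her class does not lower her score or raise anyone else's. This fixes the score of $p$. Let $C$ be the set of the other candidates. The hypothesis on $g$ says that
$$|C|\le 2g+1. \tag{1}$$

Call the classes that remain after splitting off $p$ *blocks*. A block $u$ has a member set $B_u\subseteq C$ and distributes a fixed multiset of scores among its members in an arbitrary way. Blocks with one score value contribute constants and are discarded. Two kinds remain.

* A *narrow* block has two consecutive values. After subtracting the lower value, it chooses $x_u\in\{0,1\}^{B_u}$ with a prescribed sum $r_u$.
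* A *wide* block has $a_u\ge1$ twos, all $g$ ones, and $b_u\ge1$ zeros. After subtracting 1, it chooses $x_u\in\{-1,0,1\}^{B_u}$ with sum $r_u=a_u-b_u$ and exactly $g$ zero entries.

In either winner model, $p$ wins if and only if $\sum_{u:c\in B_u}x_u(c)\le h(c)$ for all $c\in C$, for known integers $h(c)$ of polynomial magnitude. Let $\sigma=\sum_ch(c)-\sum_ur_u$. If $\sigma<0$, reject. Otherwise add $\sigma$ narrow blocks with $B_u=C$ and $r_u=1$ to absorb the slack. Now $\sum_ch(c)=\sum_ur_u$, and the requirement becomes
$$\sum_{u:\,c\in B_u}x_u(c)=h(c)\qquad(c\in C). \tag{2}$$
We call a choice satisfying (2) an *exact solution*.

A *relaxed solution* is defined in the same way, except that each wide block has *at least* $g$ zero entries. The sum $r_u$ fixes the parity of the number of zeros. So this number is $g+2\delta_u$ for an integer $\delta_u\ge0$, the *defect* of $u$. The block then has $a_u-\delta_u$ entries $+1$ and $b_u-\delta_u$ entries $-1$. Narrow blocks have defect 0.

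A block $v$ *dominates* a relaxed solution if $\delta_v>\sum_{u\ne v}\delta_u$. At most one block can do so.

### 2.2 Cancelling defects

**Lemma 1.** If some relaxed solution has no dominating block, then an exact solution exists.

*Proof.* Let $T=\sum_u\delta_u$ and $\mu=\max_u\delta_u$, so $\mu\le T/2$. We may assume $T>0$. Write the blocks around a cycle of length $T$, with $u$ in $\delta_u$ consecutive places. Places $i$ and $i+\mu$ hold different blocks. This gives $T$ ordered pairs $(u,w)$ with $u\ne w$, in which each block $u$ comes first $\delta_u$ times and second $\delta_u$ times.

Process the pairs one at a time. For $(u,w)$, choose a candidate whose current entry is zero in both blocks. Change that entry to $+1$ in $u$ and to $-1$ in $w$. Such a candidate exists by (1), because both blocks still have at least $g+1$ zeros.

Each step preserves (2). At the end every block has its original sum, and every wide block has exactly $g$ zeros. ∎

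A *move* $c\to c'$ in block $u$ lowers $x_u(c)$ by one and raises $x_u(c')$ by one, keeping both entries in range. In a wide block, a move decreases the defect by one if both entries were zero, increases it by one if both were nonzero, and otherwise preserves it.

**Lemma 2.** Let $x\ne y$ be relaxed solutions. There is a closed walk $c_0\to c_1\to\dots\to c_t=c_0$ of moves in pairwise distinct blocks that turns $x$ into a relaxed solution strictly closer to $y$ in $\ell_1$-distance.

*Proof.* Call a move $c\to c'$ in $u$

* *useful* if $x_u(c)>y_u(c)$ and $x_u(c')<y_u(c')$;
* *forbidden* if $u$ is wide, has defect 0 in $x$, and $x_u(c)=x_u(c')=0$;
* *good* if it is useful and not forbidden.

Suppose $x_u(c)>y_u(c)$. Since $x_u$ and $y_u$ have equal sums, some useful move in $u$ starts at $c$. Suppose all such moves were forbidden. Then $x_u$ would have $b_u$ entries $-1$, all of them would remain $-1$ in $y_u$, and in addition $x_u(c)=0$ and $y_u(c)=-1$. This is impossible, since $y_u$ has at most $b_u$ entries $-1$. So some good move $c\to c'$ in $u$ exists.

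By (2), $x_w(c')>y_w(c')$ for some block $w$, so we can continue from $c'$. Hence there is a closed walk of good moves. Take a shortest one.

Suppose two of its moves, $c\to c'$ and $e\to e'$, lie in the same block. Then $c\to e'$ and $e\to c'$ are useful moves in that block, and each of them closes a shorter walk. So both are forbidden. But then the block has defect 0 and all four entries are zero, so $c\to c'$ is forbidden too. This is a contradiction.

The blocks are therefore distinct. Applying all the moves preserves (2), keeps all defects nonnegative, and reduces the distance to $y$. ∎

**Lemma 3.** If no exact solution exists, then all relaxed solutions are dominated by the same block.

*Proof.* By Lemma 1, every relaxed solution has a dominating block. Suppose this block is not always the same. Repeated use of Lemma 2 then gives relaxed solutions $x,x'$ that differ by one closed walk of moves in distinct blocks and are dominated by different blocks $v$ and $w$, respectively.

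Let $\delta,\delta'$ be their defects, and let $R,R'$ be their total defects outside $\{v,w\}$. Then
$$\delta_v\ge\delta_w+R+1,\qquad \delta'_w\ge\delta'_v+R'+1.$$
Each defect changes by at most one. Adding the two inequalities therefore gives
$$R=R'=0,\qquad \delta'_v=\delta_v-1,\qquad \delta'_w=\delta_w+1,\qquad \delta_v=\delta_w+1.$$
So the walk contains a move $c\to c'$ in $v$ with $x_v(c')=0$, and a move $e\to e'$ in $w$ with $x_w(e)=1$.

Starting from $x$, apply only part of the walk:

1. Raise $x_v(c')$ from 0 to 1.
2. Apply the moves strictly after the move in $v$ and strictly before the move in $w$. They lead from $c'$ to $e$.
3. Lower $x_w(e)$ from 1 to 0.

This preserves (2). Block $v$ now has sum $r_v+1$ and $g+2\delta_v-1\ge g+1$ zeros. Block $w$ has sum $r_w-1$ and $g+2\delta_w+1\ge g+1$ zeros. By (1), some candidate has entry zero in both. Change that entry to $-1$ in $v$ and to $+1$ in $w$.

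The result is a relaxed solution in which $v$ and $w$ both have defect $\delta_w$. Every other block is as in $x$ or as in $x'$, so it has defect 0. No block dominates this solution, a contradiction. ∎

**Proposition 4.** Suppose there is at least one wide block. An exact solution exists if and only if, for every wide block $v$, some relaxed solution has $\delta_v=0$.

*Proof.* Necessity is clear. If relaxed solutions exist but none is exact, the block given by Lemma 3 has positive defect in all of them. ∎

### 2.3 The matching test

Given a multigraph with a prescribed degree at each vertex, one can decide in polynomial time whether some subgraph has exactly these degrees [8, 14]. Loops are allowed and count twice. (A loop can be replaced by a triangle through two new vertices of prescribed degree 1.)

Fix a wide block $v$ and build the following multigraph.

* Each $c\in C$ is a vertex. Its prescribed degree is $h(c)$ plus the number of wide blocks containing $c$.
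* Each narrow block $u$ is a vertex of prescribed degree $r_u$, joined to all of $B_u$.
* Each wide block $u\ne v$ gives two vertices, of prescribed degrees $a_u$ and $a_u+g$, each joined to all of $B_u$.
* For $v$, add a vertex $\zeta$ of prescribed degree $g$. For each $c\in B_v$, add a vertex $t_c$ of prescribed degree 2, with a loop, two parallel edges to $c$, and one edge to $\zeta$.

We claim that a subgraph with these degrees exists exactly when some relaxed solution has $\delta_v=0$.

Given such a subgraph, let $x_u(c)$ be the number of chosen edges between $c$ and the vertices of block $u$, minus 1 if $u$ is wide. The candidate degrees give (2). For a wide block $u\ne v$, the sum is $r_u$. Its zeros form the symmetric difference of two sets whose sizes differ by $g$, so there are at least $g$ of them. In block $v$, we have $x_v(c)=0$ exactly when the edge $t_c\zeta$ is chosen, so there are exactly $g$ zeros. The sum of $x_v$ is $\sum_ch(c)-\sum_{u\ne v}r_u=r_v$.

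Conversely, take a relaxed solution with $\delta_v=0$. For a wide block $u\ne v$, join both of its vertices to the candidates with entry $+1$. Join the first vertex to $\delta_u$ of the zeros and the second to the other $g+\delta_u$ zeros. At $t_c$, choose the loop if $x_v(c)=-1$, both edges to $c$ if $x_v(c)=1$, and one edge to each of $c$ and $\zeta$ if $x_v(c)=0$. Join each narrow block to its candidates with entry 1. All degrees are then as prescribed.

By Proposition 4, one such test for each wide block decides PW. If there is no wide block, a single test with only the first two kinds of vertices suffices. This proves Theorem B. ∎

## 3. Proof of Theorem A and its corollaries

A *top set* of a ballot is a set that contains every candidate preferred to any of its members. Unions and intersections of top sets are top sets. Any nested family of top sets consists of initial segments of some completion.

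We use the following *sliding* observation. Given a candidate $w$, list the candidates above $w$, then those incomparable to $w$, then those below $w$, each group in an order compatible with the ballot. Inserting $w$ anywhere after the first group and before the last gives a completion. So the possible positions of $w$ form an interval, and all are attained by sliding $w$ through one fixed order of the others. In particular, a candidate who is not uncertain has a fixed score.

### 3.1 Elementary sets

Consider a simple ballot and a gap $j$. Let $A_j$ be the set of candidates who are always in the first $j$ positions, and let $U_j$ be the set of candidates crossing $j$. The first $j$ positions of any completion hold $A_j\cup X_j$ for some $X_j\subseteq U_j$ with $|X_j|=j-|A_j|$.

Conversely, choose such a set $X_j$ independently for every gap. By (S2), each $A_j\cup X_j$ is a top set. By (S1), $A_j\cup U_j\subseteq A_{j'}$ for gaps $j<j'$. So these top sets are nested, and some completion realizes all of them.

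Let $d$ be the common size of the crossed gaps. Apart from fixed scores, the election thus consists of independent choices of the form "give $d$ extra points to exactly $r$ members of $U$". We may give these points to $p$ whenever $p\in U$. Each other candidate then has an upper bound on how often she may be chosen. As in the algorithms of [3, 7, 11], what remains is a bipartite flow problem. This proves part (a).

### 3.2 Tools for the reductions

The following lemma is standard [1, 3].

**Lemma 5.** Let $\alpha$ be nonconstant, and let $p'\ne p$ be a dummy candidate. Consider ballots in which the score $S(p)$ is fixed, and caps $t(c)$ for $c\notin\{p,p'\}$. Suppose each $t(c)-S(p)$ is given as an integer combination of gap sizes with polynomially bounded coefficients. In polynomial time one can add linear ballots so that $p$ wins exactly when $S(c)\le t(c)$ for all $c\notin\{p,p'\}$, and wins uniquely exactly when all these inequalities are strict. Here $S$ denotes scores from the completed original ballots.

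*Proof.* The $m$ cyclic shifts of a linear order give everyone the same score. Choose the order so that $c$ and $p'$ are adjacent across a given gap, and exchange them in that one order. This adds or subtracts the gap size, as desired, from the score of $c$ relative to everyone except $p'$. By repeating this, give each $c$ a lead of $S(p)-t(c)$ over $p$ in the added ballots.

Next, give every candidate except $p'$ the largest gap size at the expense of $p'$. After polynomially many such rounds, $p'$ is behind $p$ in every completion. ∎

A *gadget* consists of a ballot, a *baseline* completion of it, and some uncertain candidates designated as *active*. To install a copy, assign the active roles to specified candidates. Assign every other uncertain role to a fresh *guard*, who is uncertain in no other ballot. The remaining candidates, including $p$ and $p'$, fill the fixed-score roles arbitrarily.

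The *change* of a candidate is her score minus her baseline score. Guards and unused candidates always get cap 0 on their change.

**Exact targets.** Changes always sum to zero. So if the caps on the changes also sum to zero, then $p$ wins exactly when every change equals its cap. We then call the caps *targets*. Whenever we use targets, all changes and targets are multiples of one gap size $d$. For the unique-winner model it then suffices to add $d$ to every cap.

**Lemma 6 (swap).** A ballot in which gap $j$ is crossed gives a gadget with two active candidates and the following properties.

1. They can receive $\alpha_j$ and $\alpha_{j+1}$ in either order, with everyone else unchanged.
2. If no guard gains, one of them receives at least $\alpha_j$ and the other at least $\alpha_{j+1}$. If no guard changes, they receive exactly these two values.

*Proof.* By sliding, some completion has incomparable candidates in positions $j$ and $j+1$. Take it as the baseline and make these two candidates active. This gives property 1.

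For each $\theta$, the number of candidates scoring at least $\theta$ is the same in all completions. If no guard gains, this number does not increase among the inactive candidates, so it does not decrease among the active ones. If no guard changes, it stays the same. This gives property 2. ∎

A *transfer* $c\to c'$ is a swap in which $c$ has the higher baseline score. If its guards are unchanged, it is either unused or moves one gap size from $c$ to $c'$.

**Lemma 7 (switch).** Suppose a ballot is not simple and all gaps crossed in it have the same size, which we take as the unit. Then it gives a gadget whose active candidates are $a$, $b$ and one or two *outlets*, with the following properties.

1. In some completion, $a$ and $b$ each lose 1, the outlets gain nonnegative integers summing to 2, and nobody else changes.
2. Suppose no guard changes and each of $a,b$ has change $0$ or $-1$. If $a$ loses, then so does $b$. If neither loses, then no outlet changes.

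*Proof.* *Suppose (S1) fails.* Then some candidate $w$ crosses two consecutive gaps $i$ and $i+g$. Use the sliding order for $w$, and put $w$ in position $i+g+1$ in the baseline. Let $a$ and $b$ be the candidates in positions $i$ and $i+g$, and let $w$ be the outlet.

Up to an additive constant, $(a,b,w)$ score $(2,1,0)$. Sliding $w$ to position $i$ gives $(1,0,2)$ and changes no other score. If no guard changes, the three candidates share the values $2,1,0$, which implies property 2.

*Suppose (S1) holds and (S2) fails.* Let $a_0\succ b_0$ both cross gap $j$. There are top sets $I,J$ of size $j$ with $b_0\in I$ and $a_0\notin J$. Then $a_0,b_0\in I\setminus J$. Choose a covering pair $a\succ b$ in the order induced on $I\setminus J$, and put
$$U=\{c\in I\setminus J:c\succ b\}\setminus\{a\},\qquad r=|I\setminus J|=|J\setminus I|.$$
List $J\setminus I$ in an order compatible with the ballot. Let $V$ consist of its first $r-2-|U|$ members, and let the next two members be the outlets $o_1,o_2$.

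The set $W=(I\cap J)\cup U\cup V$ is a top set of size $j-2$. It remains a top set after adding any prefix of $(a,b)$ and any prefix of $(o_1,o_2)$. So there are completions
$$W,\ a,\ b,\ o_1,\ o_2,\ \dots\qquad\text{and}\qquad W,\ o_1,\ o_2,\ a,\ b,\ \dots$$
that agree outside these four positions. Take the first as the baseline.

Condition (S1), applied to $a$ and $b$, gives $\alpha_{j-1}=\alpha_j$ and $\alpha_{j+1}=\alpha_{j+2}$. So the second completion proves property 1. If no guard changes, the four active candidates share two high and two low values. Together with $a\succ b$, this gives property 2. ∎

### 3.3 The reductions

Replace each variable of the formula by one copy per occurrence, and link the copies by a cycle of implications. The size grows by a constant factor, and now every literal occurs at most twice. Let the new formula have $n$ variables and $M$ clauses.

Both constructions below use $O(s)$ gadgets and hence $O(ks)$ candidates. For a suitable $K$, they can therefore be padded with unused candidates to exactly $m$.

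**Case 1: gaps of two sizes $d<D$ are crossed.** We use the reduction of Dey and Misra [7], implemented with Lemma 6.

Create a candidate for each literal and each clause. Install a swap of size $D$ between the two literals of each variable. Install a swap of size $d$ between each clause and each of its literals. The *load* of a candidate is the total she receives in her swaps in excess of their lower values. Cap the load of a literal at $\max(D,2d)$, and the load of a clause $Q$ at $(|Q|-1)d$.

Suppose the formula has a satisfying assignment. Give $D$ to each false literal. Let each clause give $d$ to one of its true literals and keep the higher value in its other swaps. All caps hold.

Conversely, suppose all caps hold. By Lemma 6, each clause has a literal that receives at least the higher value in their common swap. Select one such literal for each clause. Since $D+d>\max(D,2d)$, a selected literal receives less than the higher value in its variable swap. By Lemma 6 again, two opposite literals cannot both be selected. So the formula is satisfiable.

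For the unique-winner model, use the strict bounds $D+d$ for literals, $|Q|d$ for clauses, and the smallest gap size of $\alpha$ for all other changes. The argument is the same.

**Case 2: all crossed gaps have the same size.** Then one of the given ballots is not simple. It supplies both transfers and switches. Take the gap size as the unit.

Create a candidate for each clause, a *sink*, and two candidates $x_i,y_i$ for each variable $i$. For each of the two literals $\lambda$ of variable $i$, install:

* a switch with fresh active candidates $a_\lambda$, $b_\lambda$ and fresh outlets;
* transfers $x_i\to a_\lambda$ and $y_i\to b_\lambda$;
* from each outlet, one transfer to each clause containing $\lambda$ and two transfers to the sink.

The targets are $-1$ for each $x_i$ and $y_i$, $+1$ for each clause, $2n-M$ for the sink, and 0 for everyone else. They sum to zero.

Suppose the formula has a satisfying assignment. Assign each clause to one of its true literals. For each true literal $\lambda$, use the transfers into $a_\lambda$ and $b_\lambda$, and complete its switch as in Lemma 7(1). At most two clauses are assigned to $\lambda$. Send one of the two outlet units to each of them, and send any remaining units to the sink. All targets are met.

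Conversely, suppose all targets are met. Each $x_i$ uses exactly one of its two transfers, and so does each $y_i$. Since $a_\lambda$ has target 0, she loses 1 in her switch if her incoming transfer is used, and is unchanged there otherwise. The same holds for $b_\lambda$.

By Lemma 7(2), $x_i$ and $y_i$ therefore choose the same literal. Declare it true. The outlets of the opposite literal are unchanged in their switch and have target 0, so they use no transfer. Every clause receives a unit, which must come from a true literal. So the formula is satisfiable.

This proves Theorem A. ∎

### 3.4 The corollaries

Each construction in Lemmas 6 and 7 exhibits two completions of the given ballot. The comparisons common to both form a ballot that arises from the given one by adding comparisons. That ballot is linear except for one of the following patterns.

| Pattern | Uncertain candidates | Incomparable pairs |
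|---|---|---|
| Two tied candidates across a gap | 2 | 1 |
| One candidate free to slide from just above to just below an interior level of size $g$ | 3 | $g+1$ |
| Two mutually incomparable two-element chains in positions $j-1,\dots,j+2$, where $j$ is a gap | 4 | 4 |

The last two patterns are not simple. So a class closed under adding comparisons is non-elementary exactly when it contains one of the last two patterns, or contains the first pattern at two gaps of different sizes. Counting incomparable pairs gives Corollary A2.

Up to renaming there are only $O(m)$ patterns. If $\Gamma_m$ is non-elementary, membership tests therefore find suitable patterns in polynomial time. Theorem A(b) then applies with $k=4$ and $m=O(s)$. This gives NP-hardness. It also gives the ETH bound, because ETH rules out time $2^{o(s)}$ for 3-SAT [10]. Together with Theorem A(a), this proves Corollary A1. ∎

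## 4. Hardness for weak orders

**Proof of Theorem C.** We may assume that $1/\varepsilon$ is an integer and at least 2. Given a formula of size $s$ in which every literal occurs at most twice, take $m=(K's)^{1/\varepsilon}$ for a large constant $K'$, and inspect the vector of length $m$.

In case (i), apply Theorem A(b) to two ballots, each with a single two-candidate tie, across gaps of different sizes.

In case (ii), take a ballot with one tie covering the interior level and one more position on each side. It violates (S1) and has at most $m^{1-\varepsilon}+2$ uncertain candidates, so Theorem A(b) applies.

Otherwise, all gaps have the same size and there are four consecutive interior levels, each of size greater than $m^{1-\varepsilon}\ge K's$. Normalize their values to $3,2,1,0$. Let the formula have $n$ variables and $M$ clauses.

Create a ballot with one tie. The tie covers the last $n$ positions of value 3, all positions of values 2 and 1, and the first $n$ positions of value 0. Its members are the $2n$ literals and enough guards to fill the two middle levels. In the baseline, positive literals score 3 and negative literals score 0.

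Create a candidate for each variable and each clause, and a sink. From each literal, install one transfer to its variable, one to each clause containing it, and two to the sink. Each transfer is a two-candidate tie across a gap. Only $O(s)$ candidates other than guards are needed, so there are enough candidates.

The targets are $-3$ for positive literals, $+1$ for variables and clauses, $2n-M$ for the sink, and 0 for everyone else. They sum to zero.

Suppose the targets are met. The guards then take all values 2 and 1 in the large tie, so $n$ literals score 3 and the other $n$ score 0. A literal scoring 3 uses exactly three transfers, and a literal scoring 0 uses none. Each of the $n$ variables receives a unit, so exactly one of its literals scores 3. Declare that literal true. Each clause receives a unit, so each clause is satisfied.

Conversely, given a satisfying assignment, let the true literals score 3, and assign each clause to one of its true literals. Each true literal sends one unit to its variable, one to each clause assigned to it, and the rest to the sink. This meets all targets. ∎

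**Proof of Corollary C1.** If there is only one gap, the candidates crossing it in a weak order lie in a single class. So weak orders are elementary for vectors with at most two levels. Theorems A(a) and B therefore handle all easy vectors.

Now take a vector that is not easy. If it has gaps of different sizes, Theorem C(i) applies. If it has at least four levels, it has two interior levels, and one of them has size at most $m^{1-\varepsilon}$. Otherwise it is $(2^f,1^g,0^\ell)$ with $g<f+\ell-2$. Then $\max(f,\ell)>m/4$, so for large $m$ the hypothesis gives $g\le m^{1-\varepsilon}$. In both of these cases Theorem C(ii) applies. ∎

*Exact Matching* asks whether a graph with red and blue edges has a perfect matching with exactly $k$ red edges. Whether this problem is in P for general graphs is a long-standing open question; see [17].

**Proposition 8.** Suppose the vectors of a rule are eventually $(2^f,1^g,0^\ell)$ with $\min(f,\ell,f+\ell-g)\ge m^\varepsilon$. Then Exact Matching reduces in polynomial time to PW on doubly truncated ballots.

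*Proof.* Let the graph be $(V,E)$, with red edges $E_1$ and blue edges $E_2$. Put $k_1=k$ and $k_2=|V|/2-k$. We may assume that these are integers with $0\le k_i\le|E_i|$. Choose $m$ polynomially large with $m^\varepsilon\ge|V|+|E|+2$. There are then enough candidates for $V$, $E$, $p$, $p'$ and two disjoint sets of $g$ guards.

For $i=1,2$, create a ballot with one tie, consisting of $E_i$ and the $i$-th set of guards. The tie covers $k_i$ twos, all the ones, and $|E_i|-k_i$ zeros. Choose a baseline in which the guards score 1. Install a transfer from each edge to each of its endpoints. The targets are $-2$ for edges that score 2 in the baseline of their tie, $+1$ for vertices, and 0 for everyone else. They sum to zero.

The guards meet their targets exactly when $k_i$ edges of $E_i$ score 2 and the rest score 0. The edges then meet their targets exactly when those scoring 2 use both transfers and the others use none. The vertices then meet their targets exactly when the edges scoring 2 form a perfect matching. ∎

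## 5. Proof of Theorem D

Start with the vectors $(0)$, $(1,0)$, $(2,1,0)$. Each later vector arises from the previous one by one of two steps. An *easy step* inserts a 1. A *hard step* inserts a 0 in part (a), and prepends the value $\alpha_1+1$ in part (b). Let $L\in\mathrm{NP}$ be the resulting decision problem.

**If almost all steps are easy, then $L\in\mathrm P$.** In (a) this follows from Theorem B. In (b) the number of levels is bounded, so it follows from the theorem of [9] quoted in Section 1.

**If almost all steps are hard, then $L$ is NP-complete.** In (a) this follows from Theorem C(ii).

In (b) we pad the reduction for Borda manipulation from [4, 6]. The following problem is NP-complete [16]: given integers $X_1,\dots,X_n\in[2,2n]$ with sum $n(n+1)$, are there permutations $\pi,\rho$ of $\{1,\dots,n\}$ with $\pi(i)+\rho(i)=X_i$ for all $i$?

The vectors eventually have the form $(H+n+2,H+n+1,\dots,H+1,\beta)$, where $H$ is a constant and $\beta$ is a fixed tail with entries at most $H$. Take two empty ballots. The candidates are $p,p',c_1,\dots,c_n$ and one tail candidate for each entry of $\beta$.

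We may assume that $p$ is first in both ballots. Use Lemma 5 to cap the score of $c_i$ at $2H+X_i$, and the score of each tail candidate at twice her entry. We may also assume that $p'$ is second in both ballots, since moving her there raises no capped score.

The caps of the tail candidates sum to the least total they can receive, so they fill the tail in both ballots. The $c_i$ then share the values $H+1,\dots,H+n$ in each ballot. Since $\sum_iX_i=n(n+1)$, their caps can be met exactly when the permutations exist.

**Diagonalization.** We apply Ladner's method [13]. Enumerate the following requirements.

* $Q_{2i}$: the $i$-th clocked polynomial-time machine does not decide $L$.
* $Q_{2i+1}$: the $i$-th clocked polynomial-time function does not reduce SAT to $L$.

If a requirement holds, a single input string witnesses it.

Maintain an index $j$, initially 0. To pass from length $m$ to $m+1$, run the first $m$ steps of a fixed exhaustive search for a witness to $Q_j$. The search evaluates SAT and $L$ by brute force and reads scoring vectors from an oracle. Instances list their candidates explicitly, so in $m$ steps it needs only vectors of length at most $m$, which are already defined. If a witness is found, increase $j$ by one. Then take a hard step if $j$ is even and an easy step if $j$ is odd. The resulting rule is pure and computable in time polynomial in $m$.

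Suppose $j$ is eventually constant. If its final value is even, then $L$ is NP-complete. If it is odd, then $L\in\mathrm P$. In either case P ≠ NP implies that $Q_j$ has a witness. The search finds one once $m$ is large enough, a contradiction.

So every requirement holds, and $L$ is neither in P nor NP-complete. ∎

## 6. What remains open

For weak orders, we do not classify the vectors outside Theorem B that have three, four or five equally spaced levels, with every interior level of size $m^{1-o(1)}$. The simplest example is $(2^{m/3},1^{m/3},0^{m/3})$. By Proposition 8 it is at least as hard as Exact Matching. We do not know whether it is NP-complete.
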